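# Osculating Gaussian Decomposition: Near-Optimal Trajectory Counts for Time-Sliced Thawed Gaussian Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of time-sliced thawed Gaussian dynamics is set by the number of Gaussian wave packets (GWPs) needed to reach a prescribed fidelity. Variational adaptive Gaussian decomposition searches for this minimum numerically, without a bound on its size or a test of optimality. Here we determine the minimum in the semiclassical regime. A closed-form decomposition, requiring no optimization or numerical overlap integrals, propagates a $d$-dimensional WKB state through caustics with $O(\hbar^{-d/3})$ independent trajectories. In one dimension, for a phase with nonvanishing third derivative, no decomposition improves on this count by more than a factor $O(\sqrt{\log(1/\hbar)})$. This lower bound allows arbitrary complex widths and arbitrarily large, cancelling coefficients. For a Gaussian evolving in an anharmonic well, including the Morse potential, the minimum grows as $t\hbar^{1/6}$ for $\hbar^{-1/6}\ll t\ll\hbar^{-1/2}$. For the $n$th harmonic eigenstate it is $n^{1/3}$. Both laws hold up to the square root of a logarithm.

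## I. Introduction

Gaussian wave packets offer a way to solve the time-dependent Schrödinger equation along classical trajectories. The thawed Gaussian approximation (TGA) of Heller [1] is exact for harmonic potentials, but fails once the packet feels the anharmonicity. Time-slicing repairs this by re-expanding the wave function in many GWPs at regular intervals [2]. Bergold and Lasser proved an error bound for the grid-based version of this method [3]. Sharma and Bose [4] replaced the grid by a variational adaptive Gaussian decomposition (VAGD). They call a representation optimal if it reaches a target fidelity with the fewest GWPs, and they search for it with a neural network. Their examples use few trajectories, but leave open how large the optimum is and how close the search comes to it.

Several constructions bound this number from above. Gaussian beam summation uses packets of width $\hbar^{1/2}$ [5], so an extended $d$-dimensional state takes about $\hbar^{-d/2}$ of them. Kenfack, Rost and Ozorio de Almeida estimated that about $n^{1/2}$ such packets cover the $n$th eigenstate, and also discussed growth in time [6]. In signal analysis, Candès approximated a static chirp of frequency $\lambda$ by about $\lambda^{1/3}$ pieces with quadratic phase [7].

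Lower bounds are harder, because nearly identical GWPs with huge opposite coefficients can produce a function that resembles none of them. In quantum optics the minimum is called the approximate Gaussian rank [8]. Cottier and Chabaud bounded its fixed-width analogue [9]. Wei, Wu, Liu and Liu proved that it grows exponentially with the number of copies of any fixed non-Gaussian state [10]. These results do not determine its growth with time, excitation or $1/\hbar$. We are not aware of an earlier power-law lower bound at fixed fidelity for one degree of freedom with unrestricted widths and coefficients.

In this work, we prove such a bound with the sharp exponent. We also give an explicit thawed Gaussian scheme that attains this exponent, by combining the local quadratic phases of Ref. [7] with a residual estimate of the kind used in Ref. [5]. In the one-dimensional settings treated below, no optimizer can save more than the square root of a logarithm over this scheme.

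Section II presents the decomposition and the lower bound. Section III applies both to long-time wave packet dynamics. Analytical examples follow in Sec. IV, and Sec. V concludes.

## II. Methods

### A. Time-Sliced Thawed Gaussian Dynamics

Let $\hat H=-\frac{\hbar^2}{2}\Delta+V$ on $\mathbb R^d$. The potential is smooth and bounded below, and it and each of its derivatives grow at most exponentially. A GWP is a function

$$
\phi(x)=\exp\frac{i}{\hbar}\Big[\tfrac12(x-q)^{T}A(x-q)+p^{T}(x-q)+\gamma\Big],
$$

where $A$ is complex symmetric and $\operatorname{Im}A>0$. The TGA equations are

$$
\dot q=p,\quad \dot p=-\nabla V(q),\quad \dot A=-A^2-\nabla^2V(q),\quad \dot\gamma=\tfrac{i\hbar}{2}\operatorname{Tr}A+\tfrac12|p|^2-V(q). \tag{1}
$$

They solve exactly the Schrödinger equation in which $V$ is replaced by its quadratic Taylor polynomial at $q(t)$. Within a time segment, the GWPs evolve independently with constant coefficients.

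For normalized $\psi$ and $0<F<1$, let $N_F(\psi)$ be the least $K$ such that some nonzero linear combination $f$ of $K$ GWPs satisfies

$$
|\langle\psi|f\rangle|\ge F\|f\|.
$$

Every method that represents $\psi$ by GWPs at fidelity $F$, including VAGD, uses at least $N_F(\psi)$ of them. Conversely, $\|\psi-f\|\le\delta<1$ gives fidelity at least $\sqrt{1-\delta^2}$.

Unmarked norms are $L^2$ norms. Positive constants $C,c$ may change from line to line and depend on the fixed data, but not on $\hbar$, $\lambda$, $\delta$, $K$ or $n$.

### B. Osculating Gaussian Decomposition (OGD)

Consider a WKB state $\psi_0=ae^{iS/\hbar}$. The phase is real, with its first three derivatives bounded by a fixed constant. The amplitude is supported in a ball of radius $L\le1$ within a fixed bounded region, and $|\nabla a|\le CL^{-d/2-1}$. Put $\lambda=L^3/\hbar$.

Given $0<\delta\le\frac12$, set $\ell=(\delta\hbar)^{1/3}$ and $\eta=[\log(e/\delta)]^{-1/2}$. At each $q_j\in\eta\ell\,\mathbb Z^d$, place a GWP $\phi_j$ and a coefficient $c_j$ with

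$$
p_j=\nabla S(q_j),\quad A_j=\nabla^2S(q_j)+\frac{i\hbar}{\ell^2}I,\quad \gamma_j=S(q_j),\quad c_j=\frac{\eta^d\,a(q_j)}{(2\pi)^{d/2}}. \tag{2}
$$

**Theorem 1.** *Fix $\tau>0$ and suppose $\lambda\ge\delta^{-2}$. At most $C(\lambda/\delta)^{d/3}\log^{d/2}(e/\delta)$ of the coefficients are nonzero, and $\sum_j|c_j|^2\|\phi_j\|^2\le C$. If the GWPs evolve by Eq. (1), then*

$$
\Big\|e^{-it\hat H/\hbar}\psi_0-\sum_jc_j\phi_j(t)\Big\|\le C\delta\qquad(0\le t\le\tau).
$$

No assumption is made about caustics.

*Proof.* The hypotheses give $\ell/L\le\delta$ and $\hbar\le\ell^2$. The support contains at most $C(L/\eta\ell)^d$ lattice points, which is the stated count. Since $|a|\le CL^{-d/2}$ and $\|\phi_j\|^2=\pi^{d/2}\ell^d$, we also have $\sum_j|c_j|^2\|\phi_j\|^2\le C\eta^d$.

*Initial error.* Poisson summation gives

$$
(2\pi)^{-d/2}\eta^d\sum_je^{-|x-q_j|^2/2\ell^2}=1+O(e^{-2\pi^2/\eta^2})=1+O(\delta).
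$$

In the $j$th term, $a(q_j)$ differs from $a(x)$ by at most $CL^{-d/2-1}|x-q_j|$. The phase differs from $S(x)/\hbar$ by at most $C|x-q_j|^3/\hbar$. The pointwise error is therefore at most

$$
CL^{-d/2}(\delta+\ell/L+\ell^3/\hbar)\le C\delta L^{-d/2}.
$$

At distance $r\ge L$ from the ball, it is at most $CL^{-d/2}e^{-r^2/4\ell^2}$. Hence its norm is $O(\delta)$.

*Propagation error.* Write $z_j=(q_j,p_j)$, and let $Z^m$ stand for any product of $m$ components of $(\hat x,\hat p)-z_j(t)$. Then

$$
\|Z^m\phi_j(t)\|\le C_m\ell^m\|\phi_j\|. \tag{3}
$$

At $t=0$ this holds because $A_j$ is bounded and $\hbar\le\ell^2$. It persists because quadratic evolution transforms the centered operators linearly by the stability matrix, which is bounded on $[0,\tau]$.

The residual is $r_j=(\hat H-i\hbar\partial_t)\phi_j=V_j\phi_j$, where $V_j$ is the Taylor remainder of $V$. Its derivatives of order $k$ are bounded by $C|x-q_j|^{\max(3-k,0)}e^{C|x-q_j|}$.

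Now $Z^m\phi_j$ is a polynomial of degree at most $m$ times $\phi_j$, and $|\phi_j|^2$ is a Gaussian weight with covariance $O(\ell^2)$. Under a Gaussian probability measure, the $L^4$ and $L^2$ norms of such polynomials are equivalent, with constants independent of the covariance. By Cauchy–Schwarz, multiplying $Z^m\phi_j$ by a $k$th derivative of $V_j$ therefore multiplies its norm by at most $C\ell^{\max(3-k,0)}$. Each momentum operator acting on $V_j$ brings a factor $\hbar\le\ell^2$. The Leibniz rule and Eq. (3) give

$$
\|Z^mr_j\|\le C_m\ell^{m+3+d/2}.
$$

Choose the component $\hat z$ in which $z_j-z_k$ is largest. Insert $[(\hat z-z_k)-(\hat z-z_j)]^{d+1}$ between $r_j$ and $r_k$ and expand. Combined with the case $m=0$, this yields

$$
|\langle r_j|r_k\rangle|\le C\ell^{6+d}\big(1+|z_j-z_k|/\ell\big)^{-d-1}.
$$

The inverse classical flow is Lipschitz on bounded sets, so $|z_j(t)-z_k(t)|\ge c\eta\ell|j-k|$. Each row of the Gram matrix thus has absolute sum at most $C\ell^{6+d}\eta^{-d}$. It follows that $\|\sum_jc_jr_j\|\le C\ell^3$. Duhamel's formula bounds the propagation error by $C\tau\ell^3/\hbar=C\tau\delta$. ∎

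### C. A Lower Bound for Every Decomposition

Now let $d=1$. For $\lambda\ge2$ and $0<\kappa\le1$, let $\mathcal W(\lambda,\kappa)$ be the set of functions $u=ae^{i\lambda S}$ on $\mathbb R$, with $S$ real, such that

$$
\|a\|+\|a'\|\le\kappa^{-1},\qquad \kappa\le|S'''|\le\kappa^{-1},\qquad \operatorname{Lip}(S''')\le\kappa^{-1}.
$$

If $a$ is supported in an interval, the conditions on $S$ are needed only there, since $S'''$ can be continued by constants.

**Theorem 2.** *Let $u\in\mathcal W(\lambda,\kappa)$. Every linear combination $f$ of $K$ GWPs, with arbitrary parameters and coefficients, satisfies*

$$
|\langle u|f\rangle|^2\le C_\kappa\,\frac{K\sqrt{\log\lambda}}{\lambda^{1/3}}\,\|f\|^2. \tag{4}
$$

*In particular, if $\|u\|=1$, then $N_F(u)\ge c_\kappa F^2\lambda^{1/3}/\sqrt{\log\lambda}$.*

Equation (4) passes to norm limits, so it also covers GWPs that coalesce while their coefficients diverge.

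The idea is that $u$ lies along a curved arc in phase space, and each GWP can be close to that arc at only a few places. With too few GWPs, most of the arc is far from all of them. We must then show that distant GWPs cannot produce amplitude there by cancellation. For that purpose consider sums

$$
G(z)=\sum_{j=1}^Kc_je^{Q_j(z)},\qquad Q_j(z)=\tfrac12\alpha_jz^2+\beta_jz,\qquad|\alpha_j|\le1, \tag{5}
$$

with distinct complex pairs $(\alpha_j,\beta_j)$. Let $\mathcal N(r)$ be the number of terms with $|\beta_j|\le r$.

**Lemma 1.** *There are absolute constants $c_0,r_*>0$ with the following property. Suppose that $r_0\ge r_*$, that all $|\beta_j|\ge r_0$, and that $\mathcal N(r)\le c_0r/\sqrt{\log r}$ for $r\ge r_0$. If $|G(z)|\le Me^{|z|^2}$ on $\mathbb C$, then $|G(0)|\le4Me^{-r_0^2/400}$.*

The lemma is proved in Appendix A. We prove Theorem 2 in three steps. We may assume $\|f\|=1$, and also $K\le\lambda$, since otherwise Eq. (4) is trivial.

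#### 1. Reduction to Local Overlaps

Put $\sigma=(\kappa/\lambda)^{1/3}$. A unitary dilation, which maps GWPs to GWPs, turns $u$ into $be^{i\Phi}$, with $b(x)=\sigma^{1/2}a(\sigma x)$ and $\Phi(x)=\lambda S(\sigma x)$. Then

$$
\kappa^2\le|\Phi'''|\le1,\quad \operatorname{Lip}(\Phi''')\le\sigma,\quad \|b\|\le C,\quad\|b'\|\le C\sigma,\quad\|b\|_\infty^2\le C\sigma.
$$

Let $\Phi_y$ be the quadratic Taylor polynomial of $\Phi$ at $y$, and define

$$
\varphi_y(x)=e^{-(x-y)^2/2+i\Phi_y(x)},\qquad m(y)=\int e^{-s^2/2-i\Phi'''(y)s^3/6}\,ds.
$$

The function $m$ is real and has Lipschitz constant $O(\sigma)$. From $\cos\theta\ge1-\theta^2/2$ we get $m\ge\sqrt{2\pi}(1-15/72)>1$. Thus $\tilde b=b/m$ obeys the same bounds as $b$. By Taylor's theorem,

$$
\int\tilde b(y)\varphi_y(x)\,dy=e^{i\Phi(x)}\int\tilde b(x-s)\,e^{-s^2/2}\big[e^{-i\Phi'''(x)s^3/6}+O(\sigma s^4)\big]ds.
$$

Since $\|\tilde b(\cdot-s)-\tilde b\|\le C\sigma|s|$, this function differs from $u$ by $O(\sigma)$ in norm. Therefore

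$$
|\langle u|f\rangle|\le C\sigma+\int|\tilde b(y)|\,|G_y(0)|\,dy, \tag{6}
$$

where

$$
G_y(z)=\int e^{-s^2/2+zs-i\Phi_y(y+s)}f(y+s)\,ds.
$$

Cauchy–Schwarz gives $|G_y(z)|\le M(y)e^{|z|^2}$, with

$$
M(y)^2=\sqrt{2\pi}\int e^{-s^2/2}|f(y+s)|^2ds,\qquad\int M(y)^2dy=2\pi. \tag{7}
$$

Let $\phi_j$ be the GWPs in $f$, and set $\mu_j=\phi_j'/\phi_j-i\Phi'$. Gaussian integration shows that $G_y$ has the form (5), with

$$
\alpha_j=\frac1{1-\mu_j'(y)},\qquad\beta_j=\frac{\mu_j(y)}{1-\mu_j'(y)}.
$$

Here $|\alpha_j|\le1$ because $\operatorname{Re}\mu_j'<0$. Terms with equal exponents are merged.

#### 2. Contact Points

Fix $j$ and write $\mu_j=v_1+iv_2$. The function $v_1$ is affine with nonzero slope, and $\kappa^2\le|v_2''|\le1$. Call the zeros of $v_1$, $v_2$ and $v_2'$ the *contact points* of $\phi_j$. There are at most four.

We claim that if $r\ge1$ and $|\beta_j(y)|\le r$, then $y$ lies within $12r/\kappa^2$ of a contact point. The hypothesis implies that, at $y$,

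$$
|\mu_j|\le3r\max(1,|v_1'|,|v_2'|).
$$

There are three cases.

- If $|v_2'(y)|\le12r$, the zero of $v_2'$ lies within $12r/\kappa^2$.
- If the maximum equals $|v_1'|$, the zero of $v_1$ lies within $3r$.
- Otherwise $|v_2'(y)|>12r$ and $|v_2(y)|\le3r|v_2'(y)|$. On $[y-6r,y+6r]$, the derivative $v_2'$ keeps its sign and has modulus at least $|v_2'(y)|/2$. Hence $v_2$ vanishes in that interval.

This proves the claim.

#### 3. Counting

Put $\Lambda=C_1\sqrt{\log\lambda}$, with $C_1$ a large absolute constant. Call $y$ *crowded* if, for some $r\ge1$, more than $r/\Lambda$ contact points lie within $12r/\kappa^2$ of it. Contact points of different GWPs are counted separately, so there are at most $4K$ in total. Any disjoint family of these intervals has total length at most $96\kappa^{-2}K\Lambda$. By the Vitali covering lemma, the crowded set has measure at most $CK\Lambda$.

If $y$ is not crowded, the claim gives $\mathcal N(r)\le r/\Lambda$ for all $r\ge1$. In particular, all $|\beta_j|\ge\Lambda$. For $C_1$ large, the counting hypothesis of Lemma 1 holds with $r_0=\Lambda$. For $r\le\lambda^2$ it follows from $\mathcal N(r)\le r/\Lambda$, and for $r>\lambda^2$ it follows from $\mathcal N(r)\le K\le\sqrt r$. Hence $|G_y(0)|\le4M(y)/\lambda$.

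On the crowded set we use $|G_y(0)|\le M(y)$ and $|\tilde b|^2\le C\sigma$. Equations (6) and (7) and Cauchy–Schwarz now give

$$
|\langle u|f\rangle|\le C\sigma+C(\sigma K\Lambda)^{1/2}+C/\lambda.
$$

Squaring proves Eq. (4). ∎

## III. OGD as a Route to Long-Time Thawed Gaussian Dynamics

A Gaussian in an anharmonic well stretches into a WKB state. This mechanism is known [11,12]. We derive the uniform version needed to apply Theorems 1 and 2.

Let $d=1$. Let $\psi(0)$ be a normalized GWP whose parameters $q,p,A$ do not depend on $\hbar$, and let $E_0$ be its classical energy. We assume:

- The set $\{V\le E_1\}$ is a compact interval for some $E_1>E_0$.
- The equation $V=E_0$ has exactly two solutions, and $V'\ne0$ at both.
- The classical period satisfies $T'(E_0)\ne0$.

Write $T=T(E_0)$ and $p(x)=\sqrt{2(E_0-V(x))}$. Fix any $x_*$ between the turning points with $p''(x_*)\ne0$. Such points exist because $p$ is positive inside the well and vanishes at both ends. Let $t_n=t_0+nT$ be the times at which the classical orbit passes $x_*$ with positive momentum.

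**Theorem 3.** *For each $0<F<1$ there are constants $c,C>0$ such that, whenever $C\hbar^{-1/6}\le n\le c\hbar^{-1/2}$,*

$$
c\,\frac{n\hbar^{1/6}}{\sqrt{\log(n\hbar^{1/6})}}\le N_F(\psi(t_n))\le C\,n\hbar^{1/6}. \tag{8}
$$

*The upper bound holds on the whole segment $[t_n,t_{n+1}]$, where it is attained by explicit, independent TGA trajectories.*

*Proof.* Put $\epsilon=n\sqrt\hbar$, $\nu=nT'(E_0)$ and $\hat e=(\hat H-E_0)/\sqrt\hbar$. Constant phase factors are omitted throughout.

*Removing whole periods.* Let $g$ be the single TGA packet at time $t_0$. Its residual on $[0,t_0]$ is $O(\hbar^{3/2})$, so $\psi(t_0)=g+O(\sqrt\hbar)$. Since $g$ is centered at energy $E_0$, we also have $\|\hat eg\|=O(1)$.

We use the Bohr–Sommerfeld rule [13]. In a fixed neighborhood of $E_0$, the spectrum consists of eigenvalues $E$ satisfying

$$
\mathcal A(E)=2\pi\hbar(k+\tfrac12)+O(\hbar^2),\qquad k\in\mathbb Z,
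$$

uniformly, where $\mathcal A(E)$ is the area enclosed by the orbit and $\mathcal A'(E)=T(E)$. The form of $V$ far from the well is immaterial here, because these eigenfunctions are exponentially small there.

Expanding $\mathcal A$ about $E_0$ shows that, on this part of the spectrum,

$$
T\hat H/\hbar=\text{const}-\tfrac12T'(E_0)\hat e^2+O(\hbar+\sqrt\hbar\,|\hat e|^3)\pmod{2\pi}.
$$

Multiply by $n$ and restrict to $|\hat e|\le\epsilon^{-1/4}$. The phase error is then $O(\epsilon^{1/4})$. By Chebyshev's inequality, the discarded part of $g$ also has norm $O(\epsilon^{1/4})$. Thus

$$
\psi(t_n)=e^{i\nu\hat e^2/2}g+O(\epsilon^{1/4}). \tag{9}
$$

*Straightening the orbit.* Near $x_*$ define

$$
S(x)=\int_{x_*}^xp,\qquad s(x)=\int_{x_*}^x\frac1p,\qquad \mathcal Iv(x)=\zeta(x)\,p(x)^{-1/2}e^{iS(x)/\hbar}v(s(x)).
$$

Here $\zeta$ is a fixed smooth cutoff, supported between the turning points and equal to one near $x_*$. Let $\hat D=-i\sqrt\hbar\,\partial_s$. For any smooth $b$,

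$$
(\hat H-E_0)(be^{iS/\hbar})=e^{iS/\hbar}\big[-i\hbar(pb'+\tfrac12p'b)-\tfrac12\hbar^2b''\big].
$$

In the variable $s$, with the factor $p^{-1/2}e^{iS/\hbar}$ removed, $\hat e$ therefore equals $\hat D$ plus $\sqrt\hbar$ times a second-degree polynomial in $\hat D$ with smooth coefficients. Commutators of $\hat D$ with smooth functions are $O(\sqrt\hbar)$, so

$$
\|\hat e^2\mathcal Iv-\mathcal I\hat D^2v\|\le C\sqrt\hbar\sum_{k=0}^4\|\hat D^kv\|. \tag{10}
$$

Taylor expansion at $x_*$ gives $g=\mathcal Iv_0+O(\sqrt\hbar)$. Here $v_0$ is the normalized multiple of $e^{-s^2/(2\hbar w)}$, with

$$
1/w=-ip(x_*)^2\,[A(t_0)-p'(x_*)],\qquad\operatorname{Re}w>0.
$$

The function $v_\nu=e^{i\nu\hat D^2/2}v_0$ is proportional to $e^{-s^2/[2\hbar(w-i\nu)]}$, and $\|\hat D^kv_\nu\|=\|\hat D^kv_0\|=O(1)$. Duhamel's formula in $\nu$ and Eq. (10) give $e^{i\nu\hat e^2/2}g=\mathcal Iv_\nu+O(\epsilon)$. With Eq. (9),

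$$
\psi(t_n)=a_ne^{iS_n/\hbar}+O(\epsilon^{1/4}), \tag{11}
$$

where

$$
a_n=\zeta\,p^{-1/2}\,|v_\nu(s)|,\qquad S_n=S-\frac{s^2}{2}\operatorname{Im}\frac1{w-i\nu}.
$$

*Counting GWPs.* For large $n$, the Gaussian $|v_\nu|$ has width comparable to $\epsilon$. Cut $a_n$ off smoothly at $|x-x_*|=L=\varrho\epsilon$. By taking the constant $\varrho$ large and then $\epsilon$ small, we make the total error in Eq. (11) less than any prescribed constant. On the remaining support,

$$
S_n'''=p''(x_*)+O(L+1/n),
$$

and the first four derivatives of $S_n$ are bounded.

In the variable $(x-x_*)/L$, the truncated state therefore belongs to $\mathcal W(\lambda,\kappa)$, with fixed $\kappa$ and

$$
\lambda=L^3/\hbar=(\varrho\,n\hbar^{1/6})^3.
$$

If the total error is below $F/2$, any normalized $f$ with fidelity $F$ to $\psi(t_n)$ has overlap at least $F/2$ with this state. Theorem 2 gives the lower bound.

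The truncated state also meets the hypotheses of Theorem 1. Apply it with $\tau=T$ and a constant $\delta$, chosen together with the preceding errors so that their sum is below $\sqrt{1-F^2}$. The condition $\lambda\ge\delta^{-2}$ holds once $n\hbar^{1/6}$ is large enough. This gives the upper bound on the whole segment. ∎

The proof specifies a time-sliced scheme with one segment per period:

1. At $t_n$, form the truncated WKB state of Eq. (11).
2. Read off the GWPs and their coefficients from Eq. (2).
3. Propagate them independently by Eq. (1) until $t_{n+1}$.

The omitted overall phase can be recovered from the Bohr–Sommerfeld rule. Each segment starts from a closed formula, so decomposition errors do not accumulate between segments.

## IV. Analytical Illustrations

### A. Morse Potential

#### 1. One Dimension

In reduced units the Morse potential is $V=\frac12(1-e^{-x})^2$. The harmonic frequency is $\omega=1$, and $\hbar=2\chi$, where $\chi$ is the anharmonicity parameter used in Ref. [4]. For $0<E_0<\frac12$,

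$$
T(E_0)=2\pi(1-2E_0)^{-1/2},\qquad p''(0)=-(2E_0)^{-1/2}.
$$

Theorem 3 therefore applies at every such energy, with $x_*=0$.

At a fixed ratio of energy to well depth, the trajectory cap needed to reach time $t$ is thus of order

$$
\chi^{1/6}\,\omega t\qquad\text{for }\chi^{-1/6}\ll\omega t\ll\chi^{-1/2},
$$

up to the logarithm in Eq. (8). Reference [4] observes that the trajectory count grows with time. In this regime such growth is a property of the exact state, and no optimizer can remove it. Covering the same stretched packet with GWPs spaced by $\hbar^{1/2}$ would use about $\omega t$ trajectories.

#### 2. Several Dimensions

For a fixed number $d$ of identical uncoupled oscillators, the state is $\psi(t_n)^{\otimes d}$. Products of the one-dimensional expansions reach fidelity $F$ with $O((n\hbar^{1/6})^d)$ trajectories. When the GWPs are normalized, the coefficients satisfy $\sum_j|c_j|^2=O(1)$.

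This count is optimal up to a constant among expansions with bounded $\sum_j|c_j|^2$, even if their width matrices correlate all coordinates. Appendix B shows that every normalized GWP $g$ on $\mathbb R^d$ satisfies

$$
|\langle g|u^{\otimes d}\rangle|^2\le C_\kappa^d\lambda^{-d/3}\qquad\text{for }u\in\mathcal W(\lambda,\kappa). \tag{12}
$$

Choose the error in Eq. (11) so small that $\psi(t_n)^{\otimes d}$ is within $F/2$ of such a product, after dilation. For a normalized expansion $\sum_jc_jg_j$ of fidelity $F$, Cauchy–Schwarz and Eq. (12) give

$$
K\sum_j|c_j|^2\ge c\,(n\hbar^{1/6})^d.
$$

### B. Excited Vibrational States

Let $h_n$ be the $n$th normalized Hermite function, which represents the Fock state $|n\rangle$.

**Corollary.** *For each $0<F<1$ and all large $n$,*

$$
c\,\frac{n^{1/3}}{\sqrt{\log n}}\le N_F(h_n)\le C\,n^{1/3}.
$$

*Proof.* Put $\lambda=2n+1$ and $S'(x)=\sqrt{1-x^2}$. The Plancherel–Rotach formula [14, Theorem 8.22.9] states that, uniformly on compact subsets of $(-1,1)$,

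$$
\lambda^{1/4}h_n(\sqrt\lambda\,x)=\sqrt{2/\pi}\,(1-x^2)^{-1/4}\cos(\lambda S(x)+\theta_n)+O(1/n),
$$

with constant phases $\theta_n$. The limiting mean density $\pi^{-1}(1-x^2)^{-1/2}$ has integral one, so a fixed cutoff near $\pm1$ loses arbitrarily little norm. Also $S'''=-(1-x^2)^{-3/2}\ne0$. Within any prescribed error, the state is therefore a sum of two members of $\mathcal W(\lambda,\kappa)$. Apply Theorem 2 to each for the lower bound. Apply Theorem 1 to each at $t=0$, with $L=1$ and $\hbar=1/\lambda$, for the upper bound. ∎

## V. Conclusion

For one-dimensional WKB states with nonvanishing third derivative of the phase, the optimal representation sought by VAGD contains $\hbar^{-1/3}$ GWPs, up to the square root of a logarithm. An explicit decomposition attains this count and stays accurate under independent thawed Gaussian propagation. The same two theorems give the law $t\hbar^{1/6}$ for a spreading packet and $n^{1/3}$ for harmonic eigenstates.

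A factor $\sqrt{\log\lambda}$ still separates the bounds. For $d>1$, the matching lower bound is proved only for product states and bounded coefficient norm. The results are asymptotic at fixed fidelity, their constants are not optimized, and no numerical comparison is reported. They do not cover deep tunneling or times beyond $\hbar^{-1/2}$.

## Appendix A: Control of Cancellations

We first bound a group of nearly equal terms of Eq. (5) by the full sum. The estimate is in the spirit of the Turán–Nazarov inequality for linear exponents [15]. Wronskians are a classical tool for counting zeros of sums with polynomial exponents [16,17].

Suppose $B\ge3200$, $K\le B$ and all $|\beta_j|\le B$. Put $R=B^{12}$, and link $i$ and $j$ when

$$
|\beta_i-\beta_j|+R|\alpha_i-\alpha_j|<1/B.
$$

Call the connected components *clusters*. Let $G_J$ be the part of $G$ belonging to a cluster $J$. All constants in this appendix are absolute.

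**Lemma 2.** *If $i\in J$ and $|z_1|,|z_2|\le B/4$, then*

$$
|G_J(z_1)|\le B^{C_0K^2}e^{5B}\,e^{\operatorname{Re}[Q_i(z_1)-Q_i(z_2)]}\sup_{|w-z_2|\le1}|G(w)|. \tag{A1}
$$

*Proof.* Divide $G$ by $e^{Q_i}$ and keep the same notation. On $|z|\le R$ we then have $|Q_j'|\le1$ for $j\in J$, and $|Q_j'|\le2R+2B$ for all $j$. Number the terms so that $J=\{1,\dots,k\}$.

*Step 1: a large circle.* Let $W_{a,b}$ be the Wronskian of the first $a$ exponentials in $J$ and the first $b$ outside $J$, with $W_{0,0}=1$. It equals the product of these exponentials times a polynomial $P_{a,b}$ of degree at most $K^2/2$. This polynomial is nonzero, since exponentials of polynomials with nonconstant differences are linearly independent.

Let $\mathcal Z$ consist of the zeros of all $P_{a,b}$ and of all $Q_j'-Q_l'$ with $j\in J$, $l\notin J$. Then $|\mathcal Z|\le2B^4$. Put $D=R/(20B^4)$. The radii of circles about the origin that pass within $D$ of $\mathcal Z$ form a set of measure at most $R/5$. Hence some such circle $\Gamma$, with radius in $[R/4,R/2]$, stays at distance at least $D$ from $\mathcal Z$.

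Within distance $B$ of $\Gamma$,

$$
|P_{a,b}'/P_{a,b}|\le B^2/D=20B^{-6}. \tag{A2}
$$

On $\Gamma$ itself,

$$
|Q_j'-Q_l'|\ge1/(40B^5)\qquad(j\in J,\ l\notin J). \tag{A3}
$$

Indeed, if $R|\alpha_j-\alpha_l|\ge1/(2B)$, the left side is at least $D/(2BR)$. Otherwise $|\beta_j-\beta_l|>1/(2B)$, and the left side exceeds $1/(4B)$.

*Step 2: a determinant bound.* Jacobi's identity for Wronskians gives

$$
\frac{W_{a,b}W_{a-1,b-1}}{W_{a,b-1}W_{a-1,b}}=\pm\left(Q_{k+b}'-Q_a'+\frac{P_{a-1,b}'}{P_{a-1,b}}-\frac{P_{a,b-1}'}{P_{a,b-1}}\right).
$$

By Eqs. (A2) and (A3), its modulus on $\Gamma$ is at least $B^{-6}$. The product over $1\le a\le k$ and $1\le b\le K-k$ telescopes, so

$$
\rho:=\frac{W_{k,K-k}}{W_{k,0}W_{0,K-k}}\quad\text{satisfies}\quad|\rho|\ge B^{-6K^2}\ \text{on }\Gamma. \tag{A4}
$$

*Step 3: well-conditioned bases.* Fix $z\in\Gamma$. For $g$ in the span of the cluster, set

$$
y_0=g,\qquad y_a=y_{a-1}'-\xi_ay_{a-1},\qquad\xi_a=\big(\log(W_{a,0}/W_{a-1,0})\big)'.
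$$

By the same identity, $y_a$ is the Wronskian of $e^{Q_1},\dots,e^{Q_a},g$ divided by $W_{a,0}$. In particular $y_k=0$, so $(y_0,\dots,y_{k-1})$ solves a closed first-order system. This vector is obtained from $(g,\dots,g^{(k-1)})$ by a unit triangular matrix.

Choose the basis $g_1,\dots,g_k$ whose $y$-vectors at $z$ are the coordinate vectors. Its Wronskian at $z$ is one. Since $|\xi_a|\le2$ within distance $B$ of $z$, Grönwall's inequality gives

$$
|g_a(z+t)|\le e^{3|t|}\qquad(a\le k,\ |t|\le B). \tag{A5}
$$

The same construction outside $J$ gives $g_{k+1},\dots,g_K$, with Wronskian one at $z$ and bound $e^{3R|t|}$.

Cauchy's estimate on a circle of radius $1/(3R)$ now gives $|g_a^{(m)}(z)|\le B^{CK}$ for all $a\le K$ and $m<K$. The matrix of these derivatives has determinant $\rho(z)$. By Eq. (A4) and Cramer's rule, the entries of its inverse are at most $B^{CK^2}$.

*Step 4: the maximum principle.* Fix $|t|\le B$. Solving for the $c_j$ in terms of the derivatives of $G$ gives

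$$
G_J(z+t)=\sum_{m=0}^{K-1}\Theta_m(z)\,G^{(m)}(z), \tag{A6}
$$

where the $\Theta_m$ do not depend on the coefficients. With $P=P_{k,K-k}$, Cramer's rule shows that each $P\Theta_m$ is entire. Expanding $G$ in the basis of Step 3 and using Eq. (A5) gives $|\Theta_m|\le B^{CK^2}e^{3B}$ on $\Gamma$.

By comparing areas, we can choose $z$ with $|z-z_2|\le\frac12$ at distance at least $B^{-2}$ from every zero of $P$. Then $|P(w)/P(z)|\le(1+RB^2)^{K^2}$ for $w\in\Gamma$. The maximum principle for $P\Theta_m$ yields $|\Theta_m(z)|\le B^{CK^2}e^{3B}$.

Take $t=z_1-z$ in Eq. (A6), and use

$$
|G^{(m)}(z)|\le m!\,2^m\sup_{|w-z_2|\le1}|G(w)|.
$$

Finally, restore the factor $e^{Q_i}$. The original $Q_i$ satisfies $|Q_i(w)-Q_i(z_2)|\le2B$ on this unit disc, which gives Eq. (A1). ∎

*Proof of Lemma 1.* We remove the terms in order of decreasing $|\beta_j|$. Choose $c_0\le1$ with $C_0c_0^2\le1/1000$, and take $r_*\ge3200$ large. Put $B_s=2^{-s}\max_j|\beta_j|$.

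Starting from $G_0=G$, we construct subsums $G_s$ whose terms satisfy $|\beta_j|\le B_s$, with

$$
|G-G_s|\le2M\sum_{s'<s}e^{-B_{s'}^2/400}\qquad\text{on }|z|\le B_s/40. \tag{A7}
$$

We stop when no terms remain, which happens after finitely many steps. Every step has $B_s\ge r_0$, so the right side of Eq. (A7) never exceeds $4Me^{-r_0^2/400}\le M$.

Suppose $G_s$ has been constructed and is not empty, and write $B=B_s$. It has at most $c_0B/\sqrt{\log B}$ terms, and $|G_s(z)|\le2Me^{|z|^2}$ on $|z|\le B/40$. Obtain $G_{s+1}$ by deleting every cluster of $G_s$ that contains an index $i$ with $|\beta_i|>B/2$.

For such a cluster, apply Lemma 2 to $G_s$ with

$$
z_2=(B/40-1)\,\overline{\beta_i}/|\beta_i|,\qquad|z_1|\le B/80.
$$

Then

$$
\operatorname{Re}[Q_i(z_1)-Q_i(z_2)]+\frac{B^2}{1600}\le-\frac B2\Big(\frac B{80}-1\Big)+\frac{B^2}{12800}+\frac{B^2}{3200}+\frac{B^2}{1600}\le-\frac{B^2}{200}+B.
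$$

There are at most $B$ deleted clusters. On $|z_1|\le B/80$, their sum is therefore at most

$$
2MB\exp\Big(\frac{B^2}{1000}+6B-\frac{B^2}{200}\Big)\le2Me^{-B^2/400},
$$

provided $r_*$ is large. This proves Eq. (A7) for $s+1$. At the last stage $G_s=0$, and Eq. (A7) at $z=0$ is the assertion. ∎

## Appendix B: Fidelity of a Single Correlated GWP

We prove Eq. (12). Let $|g|^2$ be a normal density with covariance $\Sigma$, and write $U=u^{\otimes d}$. Then $|\langle g|U\rangle|^2=\int I(y)\,dy$, where

$$
I(y)=\int\overline{g(x+y/2)}\,g(x-y/2)\,U_y(x)\,dx,\qquad U_y(x)=U(x+y/2)\,\overline{U(x-y/2)}.
$$

The product of the two $g$ factors equals $E(y)|g(x)|^2$ times a plane wave of modulus one, where $E(y)=e^{-y^T\Sigma^{-1}y/8}$. Since $u$ is bounded,

$$
|I(y)|\le C^dE(y). \tag{B1}
$$

The function $U_y$ factorizes over coordinates. The phase of its $i$th factor has second derivative of modulus at least $\kappa\lambda|y_i|$, and the amplitude has total variation at most $2\|a\|\|a'\|$. Van der Corput's second-derivative estimate bounds the Fourier transform of $U_y$ by $C^d\prod_i|\lambda y_i|^{-1/2}$. The Fourier transform of $|g|^2$ has $L^1$ norm at most $C^d(\det\Sigma)^{-1/2}$. Parseval's identity therefore gives

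$$
|I(y)|\le C^dE(y)(\det\Sigma)^{-1/2}\prod_i|\lambda y_i|^{-1/2}. \tag{B2}
$$

The geometric mean of Eqs. (B1) and (B2), with weights $\frac13$ and $\frac23$, is

$$
|I(y)|\le C^d\lambda^{-d/3}(\det\Sigma)^{-1/3}E(y)\prod_i|y_i|^{-1/3}.
$$

The function $E$ is $(8\pi)^{d/2}(\det\Sigma)^{1/2}$ times the centered normal density with covariance $4\Sigma$. Under that density, let $\sigma_i$ be the standard deviation of $y_i$ conditional on $y_1,\dots,y_{i-1}$. The conditional mean of $|y_i|^{-1/3}$ is at most $C\sigma_i^{-1/3}$, and $\prod_i\sigma_i=2^d(\det\Sigma)^{1/2}$. Hence

$$
\int E(y)\prod_i|y_i|^{-1/3}dy\le C^d(\det\Sigma)^{1/3}.
$$

The determinants cancel, which proves Eq. (12). ∎

## References

1. E. J. Heller, J. Chem. Phys. **62**, 1544 (1975).
2. X. Kong, A. Markmann and V. S. Batista, J. Phys. Chem. A **120**, 3260 (2016).
3. P. Bergold and C. Lasser, "An error bound for the time-sliced thawed Gaussian propagation method," arXiv:2108.12182.
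4. R. Sharma and A. Bose, "Variational Adaptive Gaussian Decomposition: Scalable Quadrature-Free Time-Sliced Thawed Gaussian Dynamics," arXiv:2603.10931.
5. H. Liu, O. Runborg and N. M. Tanushev, "Error estimates for Gaussian beam superpositions," Math. Comp. **82**, 919 (2013).
6. A. Kenfack, J. M. Rost and A. M. Ozorio de Almeida, "Optimal representations of quantum states by Gaussians in phase space," arXiv:physics/0304029.
7. E. J. Candès, "Multiscale chirplets and near-optimal recovery of chirps," technical report (2002).
8. O. Hahn, R. Takagi, G. Ferrini and H. Yamasaki, "Classical simulation and quantum resource theory of non-Gaussian optics," arXiv:2404.07115.
9. F. Cottier and U. Chabaud, "Lower Bounds on Coherent State Rank," arXiv:2604.00766.
10. F. Wei, K.-W. Wu, Z. Liu and Z.-W. Liu, "Robust exponential lower bounds for fermionic and bosonic Gaussian ranks," arXiv:2610.02172.
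11. Z. Wang and E. J. Heller, J. Phys. A **42**, 285304 (2009).
12. R. Schubert, R. O. Vallejos and F. Toscano, J. Phys. A **45**, 215307 (2012).
13. D. R. Yafaev, "The semiclassical limit of eigenfunctions of the Schrödinger equation and the Bohr–Sommerfeld quantization condition, revisited," arXiv:1009.1378.
14. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).
15. F. L. Nazarov, Algebra i Analiz **5**(4), 3 (1993).
16. M. Voorhoeve and A. J. van der Poorten, "Wronskian determinants and the zeros of certain functions," Indag. Math. **37**, 417 (1975).
17. G. Binyamini, A. Kiro, A. Logunov, D. Novikov and D. Zakharov, "Estimating the number of real zeros of linear combinations of radicals of polynomials," arXiv:2609.02871.
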